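# A short proof of sparse domination modulo polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Plinio recently showed that three properties of a derivative of a Calderón–Zygmund operator are equivalent: testing conditions on polynomials, a pointwise sparse bound by percentile oscillations, and weighted Hardy–Sobolev inequalities which are linear in the $A_\infty$ characteristic. We give a short proof, for derivatives and polynomials of all orders and with all the quantitative bounds. The $T(1)$ theorem and Taylor's formula replace the wavelet representation theorem, and no paraproducts are split off. The converse needs the weighted inequality only for $p=2$, and its dependence on the percentile level $r$ improves from $r^{-2}$ to $r^{-1}$.

## 1. Introduction

An $L^2$-bounded Calderón–Zygmund operator satisfies
$$|Tf|\lesssim\sum_{S\in\mathcal S}\langle f\rangle_S\mathbf 1_S,$$
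where $\langle f\rangle_S$ is the mean of $|f|$ on $S$ and the sparse collection $\mathcal S$ depends on $f$; see [LN]. The coefficients have been refined in two ways. Benea and Bernicot [BB] and Lerner [L] showed that mean oscillations suffice when $T1=0$. Conde-Alonso, Lorist and Rey [CLR] used percentiles of a smooth maximal function, which are small enough to give Hardy space estimates.

### 1.1. Percentiles and testing conditions

Di Plinio [DP] combined these refinements by subtracting a polynomial of degree less than $n$ before taking the smooth maximal function. His main theorem, restated below as Theorem A, determines when $\partial^\alpha Tf$ is dominated by the resulting coefficients of $\nabla^{|\alpha|}f$. For $\alpha=0$ the conditions are $T1,T^*1\in\mathrm{BMO}$ if $n=0$, and $T1\in L^\infty$, $T^*1\in\mathrm{BMO}$ if $n\geq1$. The same conditions are equivalent to weighted inequalities with constant linear in $[w]_{A_\infty}$.

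This note proves that theorem in full. The inhomogeneous results of [DP] are not treated.

### 1.2. Methods and organization

Sections 2 and 3 contain the definitions, the theorem and the relation with previous work. The proof has four parts.

- Section 4 proves the sparse bound for any $L^2$-bounded singular integral. One mollification, at a radius proportional to the distance from the good set, replaces the Whitney decomposition and its partition of unity.
- Section 5 turns sparse sums into weighted norms using only Carleson packing and Hölder's inequality.
- Section 6 writes $\partial^\alpha T=\sum_\beta V_\beta\partial^\beta$ with bounded singular integrals $V_\beta$, read off from the remainder in Taylor's formula. No almost diagonal matrix estimates are needed.
- Section 7 proves necessity directly from the kernel estimates, without decomposing the operator.

## 2. Percentile oscillations

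### 2.1. Notation

Implied constants may depend on $d$, on the parameters $k,m,\delta,\tau,\eta$ below, and on the fixed bump functions and wavelets. We call such constants *admissible*. They do not depend on $r$.

A cube $Q$ is half-open, with center $c_Q$ and sidelength $\ell(Q)$. We write $\mathrm M$ for the Hardy–Littlewood maximal operator, $[\cdot]_s$ for the $s$-Hölder seminorm, and $\varphi(f)=\int\varphi f$. The polynomials of degree less than $n$ form $\mathbb P^{n-1}$, with $\mathbb P^{-1}=\{0\}$. Moduli and maximal functions of vectors are summed over components.

Fix a smooth $0\le\omega\le1$, supported in $(-1,1)^d$ and equal to one on $[-\frac34,\frac34]^d$. Then $\omega_Q=\omega((\cdot-c_Q)/\ell(Q))$ is supported in $2Q$ and equals one on $\frac32Q$. Fix also a smooth $\vartheta\geq0$, supported in the unit ball, with $\int\vartheta=1$.

A collection $\mathcal S$ of cubes is *$\eta$-sparse* if there are disjoint sets $G_S\subseteq S$ with $|G_S|\geq\eta|S|$. The word *sparse* refers to any fixed $0<\eta\leq\frac12$. The collection is *nested* if any two of its cubes are disjoint or comparable by inclusion. Finally,
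$$[w]_{A_\infty}=\sup_Q\frac1{w(Q)}\int_Q\mathrm M(w\mathbf 1_Q).$$

### 2.2. Maximal functions and percentiles

Let $0<\tau<1$. For $\varphi$ supported in a cube $P$, put $\|\varphi\|_P=|P|(\|\varphi\|_\infty+\ell(P)^\tau[\varphi]_\tau)$. Define
$$\mathrm M^\tau_Qf(x)=\sup\{|\varphi(f)|:\ x\in P\subseteq Q,\ \operatorname{supp}\varphi\subseteq P,\ \|\varphi\|_P\leq1\},\qquad \mathrm M^\tau=\mathrm M^\tau_{\mathbb R^d}.$$
Up to dimensional constants, this is the maximal function of [DP].

Let $\mathsf P^n_Qf\in\mathbb P^{n-1}$ be the Taylor polynomial of $f$, averaged over its base point against a fixed smooth probability density rescaled to $Q$. We use only two properties: $\mathsf P^n_Q$ is a linear projection onto $\mathbb P^{n-1}$, and integration by parts gives $\|\mathsf P_Q^nf\|_{L^\infty(Q)}\lesssim\langle f\rangle_Q$.

For $0<r<1$, the *percentile oscillation* $\langle f\rangle^\natural_{n,Q}$ is the least $\lambda\ge0$ such that
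$$|\{x\in Q:\mathrm M^\tau_{3Q}[f-\mathsf P^n_{3Q}f](x)>\lambda\}|\leq r|Q|.$$
Set
$$\mathcal N_nf=\sup_Q\langle f\rangle^\natural_{n,Q}\mathbf 1_Q,\qquad \mathrm M^\sharp_nf=\sup_Q\inf_{\pi\in\mathbb P^{n-1}}\langle f-\pi\rangle_Q\mathbf 1_Q\leq\mathrm Mf.$$

**Lemma 2.1.** *Let $Q$ be a cube.*

(a) *$\mathrm M^\tau(\omega_Qh)\lesssim\mathrm M^\tau_{3Q}h$ on $Q$.*

(b) *If $h$ agrees on $3Q\setminus Q$ with $\pi\in\mathbb P^{n-1}$, then $\|\pi\|_{L^\infty(3Q)}\lesssim\inf_Q\mathrm M^\tau_{3Q}h$.*

(c) *If $Q\subseteq Q'$ and $\ell(Q')\leq6\ell(Q)$, then $\langle f\rangle^\natural_{n,Q}\lesssim r^{-1}\inf_{Q'}\mathrm M^\sharp_nf$.*

*Proof.* For (a), let $P$ meet $Q$ and $\|\varphi\|_P\leq1$. If $\ell(P)\leq\ell(Q)$, then $P\subseteq3Q$ and $\|\varphi\omega_Q\|_P\lesssim1$. Otherwise $\|\varphi\omega_Q\|_{3Q}\lesssim1$.

For (b), the supremum of $|\varphi(\pi)|$ over all $\varphi$ supported in $3Q\setminus Q$ with $\|\varphi\|_{3Q}\leq1$ is a norm on $\mathbb P^{n-1}$. Use scaling and the equivalence of norms.

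For (c), the weak $(1,1)$ inequality for $\mathrm M$ gives $r\langle f\rangle^\natural_{n,Q}\lesssim\langle f-\mathsf P^n_{3Q}f\rangle_{3Q}\lesssim\langle f-\pi\rangle_{3Q'}$ for every $\pi\in\mathbb P^{n-1}$. ∎

## 3. Main result

### 3.1. Wavelets

Fix an integer $k\geq0$ and $0<\delta\leq1$. Let $\mathcal T$ be the space of compactly supported functions in $W^{k+1,\infty}$. Let $\{|R|^{1/2}\psi_R\}$ be a real orthonormal Daubechies basis, indexed by the dyadic cubes and by a further finite index which we suppress. Each $\psi_R$ is supported in a fixed dilate $\mathsf wR$, annihilates $\mathbb P^{k+1}$, and satisfies $\|\nabla^j\psi_R\|_\infty\lesssim\ell(R)^{-d-j}$ for $j\leq k+1$.

For $t\in2^{\mathbb Z}$ put $g_t=\sum_{\ell(R)=t}|R|\psi_R(g)\psi_R$. Let $\mathcal U\subset L^2$ be the space with norm $\sum_t\|g_t\|_2$. If $g$ is supported in $Q$, then
$$\|g\|_{\mathcal U}\lesssim|Q|^{1/2}\big(\|g\|_\infty+\ell(Q)^{1/2}[g]_{1/2}\big).\tag{3.1}$$
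Indeed, $\|g_t\|_2\lesssim|Q|^{1/2}t^{1/2}[g]_{1/2}$ for $t\leq\ell(Q)$, and $\|g_t\|_2\lesssim t^{-d/2}\|g\|_1$ otherwise.

If $g\in C_c^\infty$, then $g_t$ is supported in a ball of radius $O_g(1+t)$ about the origin, and the vanishing moments and size of the wavelets give
$$\|\nabla^jg_t\|_\infty\lesssim_gt^{-j}\min\{t^{k+2},t^{-d}\},\qquad j\leq k+1.\tag{3.2}$$
When $\int g=0$, the factor $t^{-d}$ improves to $t^{-d-1}$.

### 3.2. Calderón–Zygmund operators

A *Calderón–Zygmund operator of order $k$* is a continuous linear map $T:\mathcal U\to\mathcal U'$ with two properties. First, for disjointly supported $f,g\in\mathcal T$, the bilinear pairing $\langle Tf,g\rangle$ equals $\iint K(x,y)f(y)g(x)\,dy\,dx$, where
$$|\nabla_x^iK(x,y)|\leq\frac1{|x-y|^{d+i}},\qquad|\nabla_x^iK(x',y')-\nabla_x^iK(x,y)|\leq\frac{(|x-x'|+|y-y'|)^\delta}{|x-y|^{d+i+\delta}}\tag{3.3}$$
for $0\le i\leq k$ and $|x-x'|+|y-y'|\leq\frac12|x-y|$. Second, $T$ is weakly bounded:
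$$|\langle T\zeta,\xi\rangle|\lesssim|Q|\tag{3.4}$$
whenever $\zeta,\xi$ are supported in $Q$, with $\|\nabla^j\zeta\|_\infty\leq\ell(Q)^{-j}$ for $j\leq k+1$ and $\|\nabla^j\xi\|_\infty\leq\ell(Q)^{-j}$ for $j\leq1$. The weak boundedness property of [DP], which allows rougher bumps, implies (3.4) by a partition of unity.

Fix $\alpha$ with $|\alpha|=\kappa\leq k$, and write $L=\partial^\alpha T$. By (3.1), $\langle Lf,g\rangle=(-1)^\kappa\langle Tf,\partial^\alpha g\rangle$ is defined for $f,g\in\mathcal T$, and is the limit of its values on mollifications of $f$ and $g$. In particular, it equals $\int(Lf)g$ whenever the distribution $Lf$ is locally integrable.

Let $g\in\mathcal T$ have mean zero and support in $Q$. By (3.3), the function $L^*g(y)=\int\partial_x^\alpha K(x,y)g(x)\,dx$ satisfies
$$|L^*g(y)|\lesssim\|g\|_1\,\ell(Q)^\delta|y-c_Q|^{-d-\kappa-\delta},\qquad y\notin\tfrac32Q.\tag{3.5}$$
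For smooth $F=O((1+|y|)^\kappa)$ we may therefore define, independently of the cube $P$,
$$\langle LF,g\rangle=\lim_{A\to\infty}\langle L(\omega_{AP}F),g\rangle=\langle L(\omega_QF),g\rangle+\int(1-\omega_Q)F\,L^*g.\tag{3.6}$$
For $\kappa=0$ this defines $T1$, and $T^*1$ is defined symmetrically.

The *symbols* are the sequences
$$b^\gamma_R=\langle L[(\cdot-c_R)^\gamma],\psi_R\rangle\quad(|\gamma|\leq\kappa),\qquad b^\star_R=\langle T^*1,\psi_R\rangle.$$
A symbol *belongs to* $X\in\{\mathrm{BMO},L^\infty\}$ if it equals $\{\psi_R(\mathfrak b)\}$ for some $\mathfrak b\in X$. Its norm is the norm of $\mathfrak b$ in $X$ modulo constants.

### 3.3. Sparse and weighted Hardy–Sobolev bounds

**Theorem A** (Di Plinio). *Let $T$ be a Calderón–Zygmund operator of order $k$. Let $|\alpha|=\kappa\leq k$ and $0<\tau<\delta$, let $m\geq\kappa$ be an integer, and put $n=m-\kappa$. Let $0<r\leq r_0$, where $r_0$ is a small admissible constant. The following are equivalent.*

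(i) *The symbols $b^\gamma$ with $|\gamma|<\kappa$ vanish. Those with $|\gamma|=\kappa$ belong to $\mathrm{BMO}$ if $n=0$, and to $L^\infty$ if $n\geq1$. If $\kappa=0$, then also $b^\star$ belongs to $\mathrm{BMO}$.*

(ii) *There is $C$ such that, for each $f\in C_c^\infty$, $\partial^\alpha Tf$ is locally integrable and, for some sparse collection $\mathcal S$,*
$$|\partial^\alpha Tf|\leq C\sum_{S\in\mathcal S}\sum_{|\beta|=\kappa}\langle\partial^\beta f\rangle^\natural_{n,S}\mathbf 1_S\quad\text{a.e.}$$

(iii) *For each $0<p<\infty$ there is $C_p$ such that, for all $f\in C_c^\infty$ and $w\in A_\infty$, $\partial^\alpha Tf$ is locally integrable and*
$$\|\partial^\alpha Tf\|_{L^p(w)}\leq C_p[w]_{A_\infty}\sum_{|\beta|=\kappa}\|\mathcal N_n(\partial^\beta f)\|_{L^p(w)}.$$

*If $\mathfrak B$ is the sum of the symbol norms in* (i)*, the best constants satisfy*
$$C\lesssim1+\mathfrak B,\qquad C_p\lesssim_p1+\mathfrak B,\qquad\mathfrak B\lesssim1+\frac{\min\{C,C_2\}}r,$$
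*and $C_p\lesssim p(1+\mathfrak B)$ for $p\geq1$.*

This is the first theorem of [DP, Section 3], where the bound obtained from (iii) is $1+\mathfrak B\lesssim r^{-2}(1+C_2+C_{2d})$.

### 3.4. Classical tools

Call a kernel *$\sigma$-standard* if it satisfies (3.3) for $i=0$, with exponent $\sigma$, up to an admissible constant. Besides basic real analysis we use three facts.

- **The $T(1)$ theorem** [DJ]. A weakly bounded operator $V$ with a $\sigma$-standard kernel is bounded on $L^2$ if and only if $V1$ and $V^*1$, acting on mean zero functions in $C_c^\infty$, are given by BMO functions. In that case $1+\|V\|_{2\to2}\sim1+\|V1\|_{\rm BMO}+\|V^*1\|_{\rm BMO}$.
- **Wavelets and BMO** [M, Chapter 5]. A sequence $\{b_R\}$ belongs to BMO if and only if $\sup_Q|Q|^{-1}\sum_{R\subseteq Q}|R||b_R|^2$ is finite. This supremum is comparable to $\|\mathfrak b\|^2_{\rm BMO}$, and $\mathfrak b$ is unique modulo constants.
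- **Adjacent grids** [LN, Theorem 3.1]. There are $3^d$ dyadic grids such that every cube $Q$ lies in a cube $Q'$ of one of them with $\ell(Q')\leq6\ell(Q)$.

### 3.5. Relation with previous work

The proof in [DP] uses the wavelet resolution of [DGW] to split $\partial^\alpha T$ into cancellative models and paraproducts. This splitting is used both for sufficiency and for the weighted converse. It also yields the $L^2$ bounds, for which we quote the $T(1)$ theorem instead.

The stopping time in §4.3 is that of Lerner, Lorist and Ombrosi [LLO], applied as in [CLR, L, DP]. The splitting (4.3) occurs in [L] for constants and in [DP] for polynomials. The three lemmas of Section 4 have counterparts in [DP, Sections 7–8], and the local estimate originates in [CLR]. Our proof of the latter uses two classical devices: smoothing at the scale of the distance from a closed set, and the Marcinkiewicz integral [S, Chapters I and VI].

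In [DP], Lemma 5.1 comes from the sharp reverse Hölder inequality and a good-$\lambda$ inequality. We use the packing estimate familiar from [HP] and a standard martingale convexity argument, cf. [G].

Factoring an operator of positive order through derivatives is an idea of Calderón [C]. For related results under vanishing moment conditions see [FTW, CHO]. Formula (6.3) is Sobolev's integral representation, and its use in dual form is in the spirit of Bogovskii's solution of the divergence equation. The logarithmic test functions and power weights of Section 7 are taken from [DP], with a shifted range of scales.

## 4. Percentile sparse domination of bounded operators

In this section $\tau<\sigma\leq1$, and $V_1,\dots,V_J$ are operators with $\sigma$-standard kernels and $\|V_i\|_{2\to2}\lesssim1$. If $n\geq1$, we also assume that each $V_i1$ is represented by a function with $L^\infty$ norm $\lesssim1$. Constants may depend on $\sigma$ and $J$. For $f=(f_1,\dots,f_J)$ write $Vf=\sum_iV_if_i$.

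**Proposition 4.1.** *Let $r\leq2^{-d-4}/J$ and $f_1,\dots,f_J\in C_c^\infty$. There is a nested $\frac12$-sparse collection $\mathcal S$ such that*
$$|Vf|\lesssim\sum_{S\in\mathcal S}\lambda_S\mathbf 1_S\quad\text{a.e.},\qquad\lambda_S=\sum_i\langle f_i\rangle^\natural_{n,S}.$$

In the next three lemmas it suffices to consider one component. We do so, and denote its kernel by $K$.

### 4.1. The local estimate

**Lemma 4.2.** *If $v$ is continuous and supported in $2Q$, and $\lambda\geq0$, then*
$$\int_{Q\cap\{\mathrm M^\tau v\leq\lambda\}}|Vv|\lesssim\lambda|Q|.$$

*Proof.* It suffices to integrate over a nonempty compact subset $F$ of $Q\cap\{\mathrm M^\tau v\leq\lambda\}$. Put $\rho=\frac14\operatorname{dist}(\cdot,F)$, with the Euclidean distance, and
$$\Phi(y,z)=\frac1{\rho(y)^d}\,\vartheta\Big(\frac{z-y}{\rho(y)}\Big),\qquad g(z)=\int\Phi(y,z)v(y)\,dy,$$
where $\Phi(y,\cdot)=0$ for $y\in F$. Thus $\int\Phi(y,z)\,dz=1$ for $y\notin F$.

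If $\Phi(y,z)\neq0$, then $|y-z|\leq\rho(y)$, and so $\frac45\rho(z)\leq\rho(y)\leq\frac43\rho(z)$. If moreover $y\in2Q$, then $z$ lies in a fixed dilate $Q^*$ of $Q$.

Let $z\notin F$. The function $\Phi(\cdot,z)$ is supported inside $B_z=B(z,2\rho(z))$, where $\rho\sim\rho(z)$. It is $O(\rho(z)^{-d})$ and has Lipschitz constant $O(\rho(z)^{-d-1})$. The cube $P_z$ of center $z$ and sidelength $10\rho(z)$ contains $B_z$ and meets $F$. Since $\|\Phi(\cdot,z)\|_{P_z}\lesssim1$, we get $|g|\lesssim\lambda$.

For $x\in F$ we have $|x-z|\geq4\rho(z)$, so $K(x,\cdot)$ has $\sigma$-Hölder seminorm $O(|x-z|^{-d-\sigma})$ on $B_z$. Testing on $P_z$ again gives
$$\Big|\int[K(x,y)-K(x,z)]\Phi(y,z)v(y)\,dy\Big|\lesssim\frac{\lambda\,\rho(z)^\sigma}{|x-z|^{d+\sigma}}.\tag{4.1}$$

For $\varepsilon>0$ the function
$$b_\varepsilon(y)=v(y)\int_{\rho(z)>\varepsilon}\Phi(y,z)\,dz-g(y)\mathbf 1_{\{\rho>\varepsilon\}}(y)$$
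vanishes near $F$. Hence, for a.e. $x\in F$, the value $Vb_\varepsilon(x)$ is obtained by integrating the expression inside the modulus in (4.1) over $\{z\in Q^*:\rho(z)>\varepsilon\}$. Therefore
$$\int_F|Vb_\varepsilon|\lesssim\lambda\int_{Q^*\setminus F}\int_{|x-z|\geq4\rho(z)}\frac{\rho(z)^\sigma}{|x-z|^{d+\sigma}}\,dx\,dz\lesssim\lambda|Q|.$$
As $\varepsilon\to0$, dominated convergence gives $b_\varepsilon\to v-(v\mathbf 1_F+g)$ in $L^2$. Finally, $|v|\lesssim\mathrm M^\tau v\leq\lambda$ on $F$, by continuity of $v$. So $\|v\mathbf 1_F+g\|_2\lesssim\lambda|Q|^{1/2}$, and the $L^2$ bound gives $\int_F|V(v\mathbf 1_F+g)|\lesssim\lambda|Q|$. ∎

### 4.2. Tails and polynomials

**Lemma 4.3.** *For every cube $R$ and $v\in C_c(\mathbb R^d)$, the essential oscillation of $V((1-\omega_R)v)$ on $R$ is $\lesssim\inf_R\mathrm M^\tau v$.*

*Proof.* The difference of the values at $x,x'\in R$ is $\sum_{j\geq0}\varphi_j(v)$, where
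$$\varphi_j=(\omega_{2^{j+1}R}-\omega_{2^jR})\,[K(x,\cdot)-K(x',\cdot)].$$
With $t=2^j\ell(R)$, the kernel estimates give $\|\varphi_j\|_\infty\lesssim2^{-j\sigma}t^{-d}$ and $[\varphi_j]_\sigma\lesssim t^{-d-\sigma}$. Since $[\varphi]_\tau\leq(2\|\varphi\|_\infty)^{1-\tau/\sigma}[\varphi]_\sigma^{\tau/\sigma}$, we obtain $\|\varphi_j\|_{2^{j+2}R}\lesssim2^{-j(\sigma-\tau)}$, which is summable. ∎

**Lemma 4.4.** *If $\pi\in\mathbb P^{n-1}$, then $\|V(\omega_Q\pi)\|_{L^\infty(Q)}\lesssim\|\pi\|_{L^\infty(3Q)}$.*

*Proof.* Assume $n\geq1$ and $\|\pi\|_{L^\infty(3Q)}=1$. By (3.5) and (3.6) for $V$, and as $V1\in L^\infty$, we have $|\langle V\omega_Q,g\rangle|\lesssim\|g\|_1$ for mean zero $g\in C_c^\infty$ supported in $Q$. Thus $V\omega_Q$ has essential oscillation $\lesssim1$ on $Q$. The $L^2$ bound gives $\langle V\omega_Q\rangle_Q\lesssim1$, so $|V\omega_Q|\lesssim1$ a.e. on $Q$.

Given a cube $P\subseteq Q$, write $\omega_Q\pi=\pi(c_P)\omega_Q+e$, where $|e(y)|\lesssim\mathbf 1_{2Q}(y)|y-c_P|/\ell(Q)$. The $L^2$ bound gives $\langle V(e\mathbf 1_{3P})\rangle_P\lesssim1$. On $P$, the size estimate gives
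$$|V(e\mathbf 1_{\mathbb R^d\setminus3P})|\lesssim\ell(Q)^{-1}\int_{2Q}|y-c_P|^{1-d}\,dy\lesssim1.$$
Hence $\langle V(\omega_Q\pi)\rangle_P\lesssim1$ for all $P\subseteq Q$, and Lebesgue's differentiation theorem concludes the proof. ∎

### 4.3. Proof of Proposition 4.1

For each cube $Q$ put $\pi_Q=\mathsf P^n_{3Q}f$, $h_Q=f-\pi_Q$, $v_Q=\omega_Qh_Q$, and
$$E_Q=\{x\in Q:\ \mathrm M^\tau_{3Q}h_Q(x)>\lambda_Q\ \text{ or }\ |Vv_Q(x)|>A\lambda_Q\}.$$
The first condition holds on a set of measure at most $Jr|Q|$. Off that set $\mathrm M^\tau v_Q\lesssim\lambda_Q$, by Lemma 2.1(a). Lemma 4.2 and Chebyshev's inequality therefore give $|E_Q|\leq2^{-d-3}|Q|$ for a large admissible $A$.

*One generation.* Call *children* of $Q$ its maximal dyadic subcubes $R$ with $|R\cap E_Q|>2^{-d-2}|R|$. They are proper subcubes, have total measure at most $\frac12|Q|$, and cover $E_Q$ up to a null set. By maximality $|R\cap E_Q|\leq\frac14|R|$, so $Y=R\setminus(E_Q\cup E_R)$ has positive measure. We claim that
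$$|Vv_Q-Vv_R|\lesssim\lambda_Q+\lambda_R\quad\text{a.e. on }R.\tag{4.2}$$
This holds on $Y$ by definition, so it suffices to bound the oscillation on $R$. As $\omega_Q=1$ on $2R$,
$$Vv_Q-Vv_R=V((1-\omega_R)v_Q)+V(\omega_R(\pi_R-\pi_Q)).\tag{4.3}$$
Take $y\in Y$. By Lemma 4.3, the first term has oscillation $\lesssim\mathrm M^\tau v_Q(y)\lesssim\lambda_Q$. By Lemmas 4.4 and 2.1(b), the second is bounded on $R$ by a multiple of $\mathrm M^\tau_{3R}[h_Q-h_R](y)\leq\lambda_Q+\lambda_R$. This proves (4.2).

*Iteration.* Choose $Q_0$ with $\operatorname{supp}f\subseteq\frac14Q_0$, and let $\mathcal S_0$ consist of $Q_0$ and all its descendants. Almost every $x\in Q_0$ lies in a finite chain of these cubes, and lies outside $E_S$ for the smallest one, $S$. Summing (4.2) along the chain gives
$$|Vv_{Q_0}|\lesssim\sum_{S\in\mathcal S_0}\lambda_S\mathbf 1_S\quad\text{a.e. on }Q_0.$$

*Large cubes.* Let $Q_j=2^jQ_0$. Since $h_{Q_j}=-\pi_{Q_j}$ outside $Q_j$, Lemma 2.1(b) gives $\|\pi_{Q_j}\|_{L^\infty(3Q_j)}\lesssim\lambda_{Q_j}$ for $j\geq0$. On $Q_0$, Lemma 4.4 then bounds $Vf-Vv_{Q_0}=V(\omega_{Q_0}\pi_{Q_0})$ by a multiple of $\lambda_{Q_0}$.

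For $x\in Q_j\setminus Q_{j-1}$ and $j\geq1$, we have $Vf(x)=\varphi(f)$ with $\varphi=\omega_{\frac18Q_j}K(x,\cdot)$, and $\|\varphi\|_{Q_j}\lesssim1$. Thus
$$|Vf(x)|\leq|\varphi(h_{Q_j})|+|\varphi(\pi_{Q_j})|\lesssim\lambda_{Q_j}.$$
The collection $\mathcal S=\mathcal S_0\cup\{Q_j:j\geq1\}$ is nested. It is $\frac12$-sparse: remove from each $S\in\mathcal S_0$ its children, and from each $Q_j$ the cube $Q_{j-1}$. ∎

## 5. Weighted bounds

**Lemma 5.1.** *Let $\mathcal S$ be nested and $\eta$-sparse, and let $\lambda_S\geq0$. Put $G=\sum_S\lambda_S\mathbf 1_S$ and $H=\sup_S\lambda_S\mathbf 1_S$. For $0<p<\infty$,*
$$\|G\|_{L^p(w)}\leq\max\{1,p\}\,\Lambda\,\|H\|_{L^p(w)},\qquad\Lambda=\eta^{-1}[w]_{A_\infty}.$$

*Proof.* By monotone convergence we may assume that $\mathcal S$ is finite and that all $\lambda_S>0$. For $P\in\mathcal S$,
$$\sum_{S\subseteq P}w(S)\leq\eta^{-1}\sum_{S\subseteq P}\int_{G_S}\mathrm M(w\mathbf 1_P)\leq\Lambda w(P).$$
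Given numbers $a_S\geq0$, apply this to the maximal cubes with $a_S>t$ and integrate in $t$. This gives
$$\sum_Sa_Sw(S)\leq\Lambda\int\sup_S(a_S\mathbf 1_S)\,w.\tag{5.1}$$

Let $p\leq1$, and work on $\{H>0\}$. Since $GH^{p-1}\leq\sum_S\lambda_S^p\mathbf 1_S$, Hölder's inequality and (5.1) give
$$\int G^pw\leq\Big(\int GH^{p-1}w\Big)^p\Big(\int H^pw\Big)^{1-p}\leq\Lambda^p\int H^pw.$$

Let $p>1$, and put $a_S=\lambda_S(\sum_{S'\supseteq S}\lambda_{S'})^{p-1}$. Telescoping with $b^p-a^p\leq p(b-a)b^{p-1}$ gives $G^p\leq p\sum_Sa_S\mathbf 1_S$, while $a_S\leq HG^{p-1}$ on $S$. Thus $\int G^pw\leq p\Lambda\int HG^{p-1}w$ by (5.1), and Hölder's inequality finishes the proof. ∎

## 6. Sparse bounds for derivatives

**Proposition 6.1.** *Assume* (i) *of Theorem A, and let $\sigma=\frac12(\tau+\delta)$. There are operators $V_\beta$, $|\beta|=\kappa$, such that*
$$Lf=\sum_{|\beta|=\kappa}V_\beta(\partial^\beta f)\quad(f\in C_c^\infty),\qquad V_\beta1=\mathfrak b^\beta/\beta!,$$
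*where $\mathfrak b^\beta$ represents $b^\beta$. After division by $1+\mathfrak B$, each $V_\beta$ has a $\sigma$-standard kernel and $L^2$ norm $\lesssim1$.*

Granting this, Proposition 4.1 applied to $(\partial^\beta f)_{|\beta|=\kappa}$ gives (ii), with a nested collection and $C\lesssim1+\mathfrak B$. Lemma 5.1 then gives (iii) with the stated constants.

### 6.1. The case $\kappa=0$

Take $V_0=T$. To apply the $T(1)$ theorem, we must check that
$$\Gamma(g)=\langle T1,g\rangle-\int\mathfrak b^0g,$$
which vanishes on wavelets, vanishes on every mean zero $g\in C_c^\infty$.

Let $A\geq1$. By (3.2), $\sum_{t\leq A}g_t$ converges in the Lipschitz norm, with supports in a fixed cube. By (3.1) and (3.6), it follows that $\Gamma(g)=\Gamma(g^A)$, where
$$g^A=g-\sum_{t\leq A}g_t=\sum_{t>A}g_t.$$
The first expression shows that $g^A$ has mean zero and support in a cube of sidelength $O_g(A)$. The second gives $\|\nabla^jg^A\|_\infty\lesssim_gA^{-d-1-j}$ for $j\leq k+1$. Now (3.4)–(3.6) and $\mathfrak b^0\in\mathrm{BMO}$ give $\Gamma(g^A)=O(A^{-1})$, so $\Gamma(g)=0$. The same argument applies to $T^*1$.

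### 6.2. The case $\kappa\geq1$

**Lemma 6.2.** *Let $\kappa\geq1$, and suppose that $b^\gamma_R=0$ for $|\gamma|<\kappa$. There are functions $\varphi_R^\beta$, $|\beta|=\kappa$, such that*
$$\langle LF,\psi_R\rangle=\sum_{|\beta|=\kappa}\varphi^\beta_R(\partial^\beta F)\tag{6.1}$$
*for every smooth $F$ with $\nabla^\kappa F$ bounded. Moreover, for $0<|h|\leq\ell(R)$,*
$$|\varphi_R^\beta(z)|+\frac{|\varphi_R^\beta(z+h)-\varphi_R^\beta(z)|}{(|h|/\ell(R))^\sigma}\lesssim\frac1{|R|}\Big(1+\frac{|z-c_R|}{\ell(R)}\Big)^{-d-\delta}.\tag{6.2}$$

*Proof.* The bounds (3.3) and (3.4) are invariant under translations and dilations, so we may assume $c_R=0$ and $\ell(R)=1$. Put $Q=\mathsf wR$ and $u(F)=\langle LF,\psi_R\rangle$. By (3.5) and (3.6), $u$ is the sum of a compactly supported distribution and a function of size $O((1+|y|)^{-d-\kappa-\delta})$. By hypothesis, it annihilates $\mathbb P^{\kappa-1}$.

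*The formula.* Average Taylor's formula at the point $a$ against $\vartheta(a)$. For some $\pi\in\mathbb P^{\kappa-1}$,
$$F(y)=\pi(y)+\sum_{|\beta|=\kappa}\frac\kappa{\beta!}\int_0^1s^{\kappa-1}\int\vartheta(a)(y-a)^\beta\,\partial^\beta F(sa+(1-s)y)\,da\,ds.\tag{6.3}$$
For $0<s<1$, the substitution $z=sa+(1-s)y$ turns the inner integral into $\int G^\beta_{s,z}(y)\partial^\beta F(z)\,dz$, where
$$G^\beta_{s,z}(y)=s^{-d}\,\vartheta\Big(\frac{z-(1-s)y}s\Big)\Big(\frac{y-z}s\Big)^\beta.$$
The function $G^\beta_{s,z}$ is supported in the ball of center $z/(1-s)$ and radius $s/(1-s)$. There $|y-z|/s\leq1+|y|$, so that
$$|\nabla_z^i\nabla_y^jG^\beta_{s,z}(y)|\lesssim s^{-d-i-j}(1+|y|)^\kappa,\qquad i\leq1,\ j\leq k+1.\tag{6.4}$$

Apply $u$ to (6.3). It commutes with the integral in $s$, because the inner integral is smooth on $[0,1]\times\mathbb R^d$ and uniformly $O((1+|y|)^\kappa)$. For fixed $s$ it commutes with the integral in $z$, because $G^\beta_{s,z}(y)$ is smooth, $z$ stays bounded when $y$ does, and $\int|G^\beta_{s,z}(y)|\,dz\lesssim(1+|y|)^\kappa$. We are led to define
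$$\varphi_R^\beta(z)=\frac\kappa{\beta!}\int_0^1s^{\kappa-1}u(G^\beta_{s,z})\,ds.$$
We claim that
$$|\nabla_z^i\,u(G^\beta_{s,z})|\lesssim s^{-i}\log(2/s)\,(1+|z|)^{-d-\delta},\qquad i=0,1.\tag{6.5}$$
Then (6.1) follows from Fubini's theorem. So does (6.2) from integration in $s$, since $\min\{1,|h|/s\}\leq(|h|/s)^\sigma$ and $s^{\kappa-1-\sigma}\log(2/s)$ is integrable on $(0,1)$.

*A bound for bumps.* Let $\zeta$ be smooth and supported in a cube $P$ of sidelength $\varepsilon\lesssim1$, with $\|\nabla^j\zeta\|_\infty\leq\varepsilon^{-d-j}$ for $j\leq k+1$. We have $u(\zeta)=\pm\langle T\zeta,\xi\rangle$, where $\xi=\partial^\alpha\psi_R$ is bounded, Lipschitz and supported in $Q$. Use (3.4) for $\xi\omega_{2P}$, and the size of $K$ for $\xi(1-\omega_{2P})$. This gives
$$|u(\zeta)|\lesssim1+\int_{Q\setminus3P}|x-c_P|^{-d}\,dx\lesssim\log(2+1/\varepsilon).\tag{6.6}$$

*Proof of (6.5).* We treat $i=0$. By (6.4), the same argument applies to $s\nabla_zG^\beta_{s,z}$. Fix an admissible $A\geq1$ with $2Q\subseteq B(0,A)$.

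- If $|z|>2A$, then $|y|\geq|z|/(2(1-s))>A$ on the support of $G^\beta_{s,z}$. By (3.5) and (6.4),
$$|u(G^\beta_{s,z})|\lesssim s^{-d}\Big(\frac s{1-s}\Big)^d\Big(\frac{1-s}{|z|}\Big)^{d+\delta}\leq|z|^{-d-\delta}.$$
- If $|z|\leq2A$ and $s\leq\frac12$, the support has radius at most $2s$, and $|y|\lesssim1$ on it. Apply (6.6) with $\varepsilon\sim s$.
- If $|z|\leq2A$ and $s>\frac12$, apply (6.6) with $\varepsilon\sim1$ to $\omega_QG^\beta_{s,z}$, and (3.5) to $(1-\omega_Q)G^\beta_{s,z}$. Both terms are $O(1)$. ∎

*Proof of Proposition 6.1 for $\kappa\geq1$.* Taking $F=(\cdot-c_R)^\beta$ in (6.1) gives $\int\varphi^\beta_R=b^\beta_R/\beta!$. Define
$$V_\beta g=\sum_R|R|\,\varphi^\beta_R(g)\,\psi_R.$$
We apply the $T(1)$ theorem to an arbitrary finite subsum $W$.

For each $x$, only boundedly many $\psi_R$ of sidelength $t$ are nonzero at $x$. By (6.2), these cubes contribute $O(t^{-d}(1+|x-z|/t)^{-d-\delta})$ to the kernel of $W$ at $(x,z)$. An increment of length $h\leq\frac12|x-z|$ obeys the same bound multiplied by $(h/t)^\sigma$: use regularity if $h\leq t$, and size otherwise. As $\sigma<\delta$, summing over $t\in2^{\mathbb Z}$ shows that the kernel is $\sigma$-standard.

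For $\zeta,\xi$ as in (3.4), we have
$$|\varphi_R^\beta(\zeta)|\lesssim\min\Big\{1,\frac{|Q|}{|R|}\Big\},\qquad|\psi_R(\xi)|\lesssim\min\Big\{\frac{\ell(R)}{\ell(Q)},\frac{|Q|}{|R|}\Big\},$$
and $\psi_R(\xi)=0$ unless $\mathsf wR$ meets $Q$. Scale $t$ thus contributes $O(|Q|\min\{t/\ell(Q),(\ell(Q)/t)^d\})$ to $\langle W\zeta,\xi\rangle$, so $W$ is weakly bounded. Finally $W^*1=0$, and the wavelet coefficients of $W1$ form a subfamily of $\{b^\beta_R/\beta!\}$, so $\|W1\|_{\rm BMO}\lesssim\mathfrak B$.

Hence $\|W\|_{2\to2}\lesssim1+\mathfrak B$, uniformly in $W$. By orthogonality the series for $V_\beta g$ converges in $L^2$, and $V_\beta$ inherits the norm and kernel bounds. The BMO function $V_\beta1$ has wavelet coefficients $\int\varphi_R^\beta$, so it equals $\mathfrak b^\beta/\beta!$ modulo constants.

By (6.1), $\langle Lf,g\rangle=\sum_\beta\langle V_\beta\partial^\beta f,g\rangle$ when $g$ is a wavelet. The identity extends to $g\in C_c^\infty$, because $\sum_t\|\partial^\alpha g_t\|_{\mathcal U}<\infty$ by (3.1) and (3.2). ∎

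## 7. Necessity of the testing conditions

We first show that each of (ii) and (iii) implies
$$\|Lf\|_{L^2(w)}\lesssim D\,[w]_{A_\infty}\|\mathrm M_n^\sharp\nabla^\kappa f\|_{L^2(w)},\qquad f\in C_c^\infty,\ w\in A_\infty,\tag{7.1}$$
with $D=C/r$ and $D=C_2/r$, respectively. For (iii) this is Lemma 2.1(c). For (ii), replace each $S\in\mathcal S$ by a cube $S'\supseteq S$ of one of the $3^d$ grids, with $\ell(S')\leq6\ell(S)$. The new cubes are $6^{-d}\eta$-sparse, and each arises boundedly many times, since the sets $G_S$ are disjoint. Apply Lemmas 2.1(c) and 5.1 in each grid.

It remains to deduce (i) from (7.1), with $\mathfrak B\lesssim1+D$.

For $x_0\in\mathbb R^d$ and $N\geq2$, let $w_N(x)=|x-x_0|^{-d+1/N}$. Polar coordinates give $w_N(B(x_0,t))=c_dNt^{1/N}$. On a cube containing $x$ whose diameter is less than $\frac12|x-x_0|$, the weight is comparable to $w_N(x)$. On any larger cube containing $x$, the preceding formula bounds its mean by a multiple of $Nw_N(x)$. Thus $\mathrm Mw_N\lesssim Nw_N$. Together with another integration in polar coordinates, this gives
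$$[w_N]_{A_\infty}\lesssim N,\qquad\int\min\{1,(t/|x|)^d\}^2\,w_N(x)\,dx\lesssim Nt^{1/N}\quad(t>|x_0|).\tag{7.2}$$
We test (7.1) on the functions $f_j(y)=y^\gamma\omega(2^{-j}y)$, $j\geq0$, and on their sums.

### 7.1. The lower symbols

If $|\gamma|<\kappa$, then $\mathrm M\nabla^\kappa f_j(x)\lesssim2^{-j}\min\{1,(2^j/|x|)^d\}$. With $x_0=0$ and $N=2$, (7.1) and (7.2) give
$$\|Lf_j\|_{L^2(w_2)}\lesssim D\,2^{-3j/4}\to0.$$
The weight is bounded below on compact sets. Hence $\langle L\pi,g\rangle=0$ for all $\pi\in\mathbb P^{\kappa-1}$ and all mean zero $g\in\mathcal T$. In particular, the lower symbols vanish.

### 7.2. The BMO conditions

With $w=1$, (7.1) gives $\|Lf\|_2\lesssim D\|\nabla^\kappa f\|_2$. If $\kappa=0$, it follows that $\|T^*1\|_{\rm BMO}\lesssim1+D$.

From now on $|\gamma|=\kappa$. The function $f_{j+1}-f_j$ is $O(2^{j\kappa})$ and is supported where $\frac342^j\leq|y|\lesssim2^j$. By (3.3), on $\{|x|<2^{j-2}\}$ its image under $L$ differs from its value at the origin by $O((2^{-j}|x|)^\delta)$. Summing this geometric series, we find constants $c_j$ and a function $\mathfrak b\in L^2_{\rm loc}$ such that
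$$|Lf_j(x)-c_j-\mathfrak b(x)|\lesssim(2^{-j}|x|)^\delta\qquad\text{for a.e. }|x|<2^{j-2}.\tag{7.3}$$

By §7.1, $\int\mathfrak bg=\langle L[(\cdot-c)^\gamma],g\rangle$ for every $c\in\mathbb R^d$ and every mean zero $g\in\mathcal T$. In particular, $\psi_R(\mathfrak b)=b_R^\gamma$. If $g$ is supported in $Q$, take $c=c_Q$ and use (3.5) and (3.6):
$$\Big|\int\mathfrak bg\Big|\lesssim\big\|L[\omega_Q(\cdot-c_Q)^\gamma]\big\|_2\|g\|_2+\|g\|_1\lesssim(1+D)|Q|^{1/2}\|g\|_2.$$
By duality, $\|\mathfrak b\|_{\rm BMO}\lesssim1+D$. This completes the proof when $n=0$.

### 7.3. The logarithmic test

Let $n\geq1$, and put
$$F_N=\sum_{N<j\leq2N}f_j,\qquad a_N=\frac1N\sum_{N<j\leq2N}c_j.$$
By (7.3), uniformly on compact sets as $N\to\infty$,
$$N^{-1}LF_N=\mathfrak b+a_N+o(1).\tag{7.4}$$

The function $\nabla^\kappa f_j$ has Lipschitz constant $O(2^{-j})$ and $L^1$ norm $O(2^{jd})$. Its mean oscillation on a cube of sidelength $t$ is therefore $O(\min\{2^{-j}t,(2^j/t)^d\})$, and these bounds have sum $O(1)$ over $j$. Moreover, $\nabla^\kappa F_N$ has $L^1$ norm $O(4^{Nd})$ and is supported where $|x|\lesssim4^N$. Hence
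$$\mathrm M^\sharp_n\nabla^\kappa F_N(x)\lesssim\min\{1,(4^N/|x|)^d\}.$$

Fix a Lebesgue point $x_0$ of $\mathfrak b$, and let $\mu_N$ be the probability measure $(c_dN)^{-1}w_N\,dx$ on $B(x_0,1)$. For large $N$, (7.1) and (7.2) with $t=4^N$ give $\|LF_N\|_{L^2(w_N)}\lesssim DN^{3/2}$. Equivalently,
$$\|N^{-1}LF_N\|_{L^2(\mu_N)}\lesssim D.\tag{7.5}$$

The density of $\mu_N$ is radially decreasing, and is $O(\varepsilon^{-d}/N)$ outside $B(x_0,\varepsilon)$. So, for every $\varepsilon>0$,
$$\limsup_{N\to\infty}\int|\mathfrak b-\mathfrak b(x_0)|\,d\mu_N\leq\sup_{t\leq\varepsilon}\langle\mathfrak b-\mathfrak b(x_0)\rangle_{B(x_0,t)},$$
and the right side tends to zero with $\varepsilon$. Integrating (7.4) against $\mu_N$ and using (7.5), we conclude that
$$\limsup_{N\to\infty}|\mathfrak b(x_0)+a_N|\lesssim D.$$
The numbers $a_N$ do not depend on $x_0$. Therefore $|\mathfrak b(x_0)-\mathfrak b(x_1)|\lesssim D$ for any two Lebesgue points, and $b^\gamma$ belongs to $L^\infty$ with norm $\lesssim D$. This completes the proof of Theorem A. ∎
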